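# Swap and DCJ Medians: Beating the Best Input in Subexponential Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Given $k$ permutations of size $n$, Swap Median asks for a permutation of minimum total swap (Cayley) distance to them. DCJ Median is the same question for circular genomes under double-cut-and-join operations. Returning the best input gives the ratio $2-2/k$, which is $4/3$ for three inputs, and no better ratio was known for either problem. We prove that for every $\varepsilon>0$ there is $\delta>0$ such that both problems can be approximated within $2-2/k-\delta$, for all $k\ge3$, in time $2^{O(n^\varepsilon)}k^{O(1)}$. Either a polynomial-time step achieves this ratio, or an optimal median is an approximate automorphism of the breakpoint graph, and a spectral method applies.

We also prove that deciding whether the median of three permutations attains the triangle lower bound is NP-complete, even with a constant gap. Finally, we show that solutions on geodesics between inputs cannot beat $4/3$ by a constant.

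## 1 Introduction

A basic step in reconstructing ancestral gene orders is to replace several genomes by a *median*, a genome whose total rearrangement distance to them is minimum. The case of three genomes is especially important, because it arises at every internal node of a binary phylogeny.

We consider two distances given by counting cycles. The *swap distance*, or Cayley distance, counts exchanges of two entries of a permutation. Its median problem is also known as Cayley rank aggregation. The *double-cut-and-join* (DCJ) distance [14] models inversions, fusions and fissions. For genomes with circular chromosomes, its median problem is Caprara's cycle median problem [4].

Both problems are NP-hard for three inputs. For DCJ this is due to Caprara [4] and to Tannier, Zheng and Sankoff [12], and for swaps it is due to Cunha, Nascimento and Mary [6]. To our knowledge, the best approximation ratio for both has remained $2-2/k$. It is achieved by returning an input, and it holds in every metric space. In contrast, the ratio $2$ has been beaten for the Ulam distance [5]. Cunha, Nascimento and Mary ask whether $4/3$ can be beaten in polynomial time. They also ask for the complexity of attaining the triangle lower bound, and whether some optimal median always lies on a geodesic between two inputs. For DCJ, Aganezov and Alekseyev [1] gave a structural description of the triples attaining the bound.

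**Our contributions.** The algorithms and the hardness result below hold for both distances.

- *Approximation (Section 6).* For every fixed $\varepsilon\in(0,1]$ we give a deterministic algorithm with ratio $2-2/k-\Omega(\varepsilon^{21})$ and running time $2^{O(n^\varepsilon)}k^{O(1)}$. The improvement is independent of $k$. Thus both the ratio $4/3$ for three inputs and the ratio $2$ for arbitrarily many are beaten by a constant. In polynomial time we obtain only a vanishing improvement, so the first question of [6] is not fully settled.

- *Structure (Sections 3 and 4).* If the best input cannot be improved by elementary steps, then it already beats $2-2/k$ or an optimal median almost commutes with the inputs. The second situation does occur, and it can make every solution on a geodesic between two inputs a factor $4/3-o(1)$ from optimal. This answers the third question negatively and disproves the robustness conjecture of [6].

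- *Approximate symmetries (Section 5).* Finding an almost commuting map is a unique game whose alphabet is as large as its graph. The algorithm of Arora, Barak and Steurer [2], which builds on Kolla's [9], has the alphabet size as a factor in its exponent, so it is not subexponential here. We keep their graph decomposition and replace eigenspace enumeration by a sampling argument.

- *Lower-bound attainment (Section 7).* It is NP-complete to decide whether three inputs attain the triangle lower bound, even if the median is promised to exceed it by a constant factor otherwise. This answers the second question.

Section 2 fixes the notation, Sections 3 to 6 develop the algorithm, Section 7 gives the reduction, and Section 8 lists open problems. We do not optimize constants, and the algorithm is not meant to be practical.

## 2 Preliminaries

**Genomes as matchings.** Let $V$ be a set of $2n$ points. In the DCJ model, every pair of distinct points is *allowed*. In the swap model, $V$ has two sides of size $n$, and the allowed pairs are those meeting both sides. A *genome* is a perfect matching of allowed pairs, which we also view as an involution of $V$. In the swap model, genomes are the permutations of size $n$.

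The union of two genomes $\pi,\pi'$ consists of $c(\pi,\pi')$ alternating cycles. The *length* of such a cycle is half its number of points, so a common edge is a cycle of length one. In both models the distance is the metric
$$d(\pi,\pi')=n-c(\pi,\pi').$$

**Medians and defects.** An instance is a list $\Pi=(\pi_1,\dots,\pi_k)$ of genomes, with $k\ge3$. We write $F_\Pi(\sigma)=\sum_i d(\sigma,\pi_i)$, we denote its minimum by $\mathsf{med}(\Pi)$, and we put $d_{ij}=d(\pi_i,\pi_j)$ and $\rho=2-2/k$. The *defects* of $\sigma$ are
$$e_{ij}(\sigma)=d(\sigma,\pi_i)+d(\sigma,\pi_j)-d_{ij}\ge0,\qquad E(\sigma)=\sum_{i<j}e_{ij}(\sigma)=(k-1)F_\Pi(\sigma)-\sum_{i<j}d_{ij}.$$
For $k=3$, the triangle lower bound is $\mathsf{LB}(\Pi)=(d_{12}+d_{13}+d_{23})/2$, and $F_\Pi(\sigma)=\mathsf{LB}(\Pi)+E(\sigma)/2$. For every $k$ and every $\sigma$, the average value of an input is
$$\frac1k\sum_jF_\Pi(\pi_j)=\frac2k\sum_{i<j}d_{ij}=\rho F_\Pi(\sigma)-\frac2kE(\sigma).\tag{1}$$

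**Geodesics.** A genome $\sigma$ *respects* a cycle of $\pi_i\cup\pi_j$ if it matches the points of the cycle among themselves, with no two edges crossing in the cyclic order. The next lemma is a quantitative form of the noncrossing description of geodesics [3].

**Lemma 1.** *A genome $\sigma$ respects all but at most $e_{ij}(\sigma)$ cycles of $\pi_i\cup\pi_j$. If it respects all of them, then $e_{ij}(\sigma)=0$.*

*Proof.* The defect is additive over the components of $\sigma\cup\pi_i\cup\pi_j$, so assume that this cubic multigraph is connected. Let $q=c(\pi_i,\pi_j)$. Gluing a disc to each two-colored cycle gives a closed connected surface of Euler characteristic
$$\chi=-n+c(\sigma,\pi_i)+c(\sigma,\pi_j)+q.$$
Hence $e_{ij}=2q-\chi\ge 2q-2$, which is at least $q$ when $q\ge2$. If $q=1$ and $e_{ij}=0$, the surface is a sphere. The edges of $\sigma$ then lie in one disc bounded by the cycle, so they do not cross.

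Conversely, $n$ noncrossing chords matching the points of a cycle cut its disc into $n+1$ regions. Each chord has an even number of points on either side, so each region is bounded by a cycle of $\sigma\cup\pi_i$ or of $\sigma\cup\pi_j$. This gives $\chi=2$ and $e_{ij}=0$. ∎

**Shrinking.** We use the standard operation that fixes some edges of a median [4, 13]. Let $\mu$ be a matching of allowed pairs. For a genome $\pi$, the union $\mu\cup\pi$ consists of $c(\mu,\pi)$ cycles and some paths of odd length. Pairing the ends of each path gives a genome $\pi/\mu$ on the points not covered by $\mu$. Put $\pi^\mu=\mu\cup(\pi/\mu)$.

**Lemma 2.** *The following hold.*

1. *For every genome $\tau$ on the uncovered points, $d(\mu\cup\tau,\pi)=|\mu|-c(\mu,\pi)+d(\tau,\pi/\mu)$.*
2. *$\frac12|\mu\setminus\pi|\le d(\pi,\pi^\mu)=|\mu|-c(\mu,\pi)\le|\mu\setminus\pi|$.*
3. *If a genome $\pi'$ contains $\mu$, then $d(\pi,\pi')=d(\pi,\pi^\mu)+d(\pi^\mu,\pi')$.*

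*Proof.* Replacing paths by edges gives $c(\mu\cup\tau,\pi)=c(\mu,\pi)+c(\tau,\pi/\mu)$, which is (1). For (2), take $\tau=\pi/\mu$. Each edge of $\mu\cap\pi$ forms a cycle, and every other cycle uses at least two edges of $\mu\setminus\pi$. For (3), take $\tau=\pi'\setminus\mu$. ∎

Let $\Pi/\mu=(\pi_i/\mu)_i$ and $w(\mu)=\sum_i(|\mu|-c(\mu,\pi_i))$, so that $F_\Pi(\mu\cup\tau)=w(\mu)+F_{\Pi/\mu}(\tau)$. Writing $c_{ij}(\mu)=c(\pi_i/\mu,\pi_j/\mu)$, we obtain
$$U(\mu):=\frac1k\sum_jF_\Pi(\pi_j^\mu)=(k-1)n+|\mu|-\sum_ic(\mu,\pi_i)-\frac2k\sum_{i<j}c_{ij}(\mu).\tag{2}$$
The best of the genomes $\pi_j^\mu$ has value at most $U(\mu)$. It therefore suffices to find a matching $\mu$ with $U(\mu)$ small.

Suppose that an edge $xy$ belongs to at least $k/2$ inputs but not to $\sigma$. Passing to $\sigma^{\{xy\}}$ lowers the distance to these inputs by one, and raises each other distance by at most one. Thus some optimal median contains $xy$, and shrinking this edge preserves approximation ratios. An instance is *reduced* if every edge belongs to fewer than $k/2$ inputs.

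## 3 Structure of nearly tight instances

In the analysis of the algorithm, $\Pi$ is a nonempty reduced instance, $\sigma$ is an optimal median, and $F=\mathsf{med}(\Pi)$. Defects refer to $\sigma$. We set
$$\varphi=\frac1{kn}\sum_i|\sigma\cap\pi_i|,\qquad \eta=\frac{E}{\binom k2 n}.$$
Since $\Pi$ is reduced, $\varphi\le1/2$. Lemma 2(2) with $\mu=\sigma$, comparison with an input, and (1) give
$$\frac{kn}4\le\frac{(1-\varphi)kn}2\le F\le(k-1)n,\qquad U(\emptyset)=\rho F-(k-1)\eta n.\tag{3}$$
So the best input already beats $\rho$ unless $\eta$ is small. Section 4 treats the case in which $\varphi$ is not small. The remaining instances have a rigid structure.

Call an *incidence* $(x,i)\in V\times[k]$ *bad* if the cycle of $\sigma\cup\pi_i$ through $x$ does not have length two. If $(x,i)$ is not bad, then $\sigma\pi_ix=\pi_i\sigma x$.

**Lemma 3 (approximate symmetry).** *The fraction of bad incidences is at most $4\varphi+3\eta$.*

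*Proof.* Let $n_\ell$ be the total number of cycles of length $\ell$ in the $k$ graphs $\sigma\cup\pi_i$. Then $n_1=\varphi kn$, $\sum\ell n_\ell=kn$ and $\sum n_\ell=kn-F$. From $d_{ij}\le n$ we get $F\le(1+\eta)kn/2$, hence $\sum(\ell-2)n_\ell\le\eta kn$. Therefore
$$\sum_{\ell\ne2}\ell n_\ell\le n_1+3\sum_{\ell\ge3}(\ell-2)n_\ell\le(4\varphi+3\eta)kn.\qquad∎$$

Symmetric instances defeat every method that stays on geodesics between inputs. The following example adapts the doubling of a random colored graph, used by Gurau, Joos and Sudakov [8] in the study of random tensors.

**Proposition 4.** *For every $n\ge2$ there are three permutations of size $2n$ with median value at most $3n$, such that every permutation on a geodesic between two of them has value at least $4n-12n/\log_2n$.*

*Proof.* For a fixed $\tau\in S_n$ and a uniform $\pi\in S_n$, we have $\mathbb E\,n^{c(\tau,\pi)}=\binom{2n-1}{n}\le4^n$. For three independent permutations, the expectation of $\sum_\tau n^{\sum_ic(\tau,\pi_i)}$ is thus at most $n^n64^n$. Hence some triple has median value at least $2n-6n/\log_2n$. So does the triple of its inverses, since inversion is an isometry.

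Let $\pi_i'$ act as $\pi_i$ on one block of $n$ elements and as $\pi_i^{-1}$ on a second block. Let $\tau$ exchange corresponding elements of the blocks. Each $\tau^{-1}\pi'_i$ is an involution without fixed points, so $\tau$ has value $3n$. By Lemma 1, a permutation on a geodesic between two inputs preserves both blocks. It therefore pays the median value in each block. ∎

It is shown in [6] that the robustness conjecture stated there would give a $10/9$-approximate median on two such geodesics. Proposition 4 thus disproves that conjecture.

## 4 Polynomial-time improvement from shared edges

### 4.1 Many inputs

**Proposition 5.** *If $k\varphi\ge2$, then some pair $i<j$ satisfies $U(\pi_i\cap\pi_j)\le\rho F+\eta kn-\varphi^2kn/24$.*

*Proof.* Let $\mu=\pi_i\cap\pi_j$. By Lemma 2(3), $\sigma^\mu$ lies on geodesics from $\sigma$ to both $\pi_i$ and $\pi_j$. Hence $2d(\sigma,\sigma^\mu)\le e_{ij}$ and $F_\Pi(\sigma^\mu)\le F+ke_{ij}/2$. Since $\Pi$ is reduced, Lemma 2(2) gives $w(\mu)\ge k|\mu|/4$. Applying (1) to $\Pi/\mu$ and using $4/3\le\rho\le2$, we get
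$$U(\mu)\le w(\mu)+\rho\big(F_\Pi(\sigma^\mu)-w(\mu)\big)\le\rho F+ke_{ij}-\frac{k|\mu|}{12}.$$
Now average over all pairs. The mean of $e_{ij}$ is $\eta n$. An edge of $\sigma$ lies in $k\varphi$ inputs on average, so by convexity the mean of $|\mu|$ is at least
$$n\,\frac{k\varphi(k\varphi-1)}{k(k-1)}\ge\frac{\varphi^2n}2.\qquad∎$$

### 4.2 Few inputs

Here we shrink a subset $\mu$ of one input, say $\pi_1$. For $2\le i<j$, put
$$\psi_{ij}(\mu)=2c_{ij}(\mu)+c(\mu,\pi_i)+c(\mu,\pi_j).$$
We have $c(\mu,\pi_1)=|\mu|$ and $c_{1j}(\emptyset)=c(\mu,\pi_j)+c_{1j}(\mu)$. Substituting in (2) gives
$$U(\emptyset)-U(\mu)=\frac1k\sum_{2\le i<j}\big(\psi_{ij}(\mu)-\psi_{ij}(\emptyset)\big).\tag{4}$$
We will gain on the pair $\{2,3\}$ and lose little on the others.

Fix $L\ge1$. An edge of $\pi_1\setminus(\pi_2\cup\pi_3)$ is *safe* if, for all $2\le i<j$, every cycle of $\pi_i\cup\pi_j$ of length at most $L$ contains both or neither of its ends.

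**Lemma 6.** *If $\mu$ consists of safe edges, then $\psi_{ij}(\mu)\ge\psi_{ij}(\emptyset)-2n/L$ for all $2\le i<j$.*

*Proof.* No edge of $\mu$ leaves a cycle of length at most $L$. If such a cycle has an uncovered point, it contributes at least one to $c_{ij}(\mu)$. Otherwise it contributes at least one to each of $c(\mu,\pi_i)$ and $c(\mu,\pi_j)$. In both cases it contributes at least two to $\psi_{ij}(\mu)$. At most $n/L$ cycles are longer. ∎

To study $\psi_{23}$, define a $2$-regular multigraph $H_\mu$ on $V\times\{2,3\}$ with the following edges:

- a copy of $\pi_j$ on $V\times\{j\}$, for $j=2,3$;
- a *bridge* joining $(x,2)$ to $(x,3)$, for each point $x$ not covered by $\mu$;
- two *sides*, joining $(x,j)$ to $(y,j)$ for $j=2,3$, for each edge $xy\in\mu$.

The cycles of $H_\mu$ are its *faces*. Faces with a bridge correspond to the cycles counted by $c_{23}(\mu)$, and we give them weight two. The other faces are the cycles of $\mu\cup\pi_2$ and $\mu\cup\pi_3$, and we give them weight one. The total weight is $\psi_{23}(\mu)$. Adding an edge to $\mu$ replaces two bridges by two sides, which changes the number of faces by at most one.

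**Definition 7.** A *gadget* is a set $\nu$ of safe edges together with chosen faces of $H_\nu$, of one of two types.

- An *ear* has one edge, and one chosen face containing exactly one side.
- A *ladder* has five edges $a_1,\dots,a_5$ and four chosen faces. The $s$-th face contains exactly two sides, one from $a_s$ and one from $a_{s+1}$.

The *support* of a gadget is the set of points having a copy on a chosen face. It includes the ends of the edges of $\nu$.

**Lemma 8.** *If $\mu\subseteq\pi_1$ covers no point of the support of a gadget $\nu$, then $\psi_{23}(\mu\cup\nu)\ge\psi_{23}(\mu)+1$.*

*Proof.* The chosen faces are faces of $H_{\mu\cup\nu}$, and deleting their sides leaves paths of $H_\mu$.

For an ear $xy$, this path puts the bridges of $x$ and $y$ on one face of $H_\mu$, of weight two. That face splits in two. The chosen face has a bridge because $xy\notin\pi_2\cup\pi_3$, so the new weight is at least three.

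For a ladder, the paths join the two ends of $a_s$ to the two ends of $a_{s+1}$. The ten bridges to be removed thus lie on at most two faces of $H_\mu$, of total weight at most four. These are replaced by at least five faces: the chosen ones, and the face containing the other side of $a_1$. ∎

**Lemma 9.** *If $S\subseteq\sigma$ is a set of safe edges, then there are at least $|S|/25-e_{23}$ gadgets with pairwise disjoint supports.*

*Proof.* Write $e=e_{23}$, and let $f(\mu)$ be the number of faces of $H_\mu$. The triangle inequality through $\sigma\setminus S$ and Lemma 2(1) give
$$n-|S|-c_{23}(S)\le d_{23}+e-2|S|+c(S,\pi_2)+c(S,\pi_3).$$
Since $d_{23}=n-f(\emptyset)$, this says that
$$f(S)\ge f(\emptyset)+|S|-e.\tag{5}$$
Let $f_s$ count the faces of $H_S$ with exactly $s$ sides. A face without sides is a face of $H_\emptyset$, so $\sum_{s\ge1}f_s\ge|S|-e$. Also $\sum sf_s=2|S|$. Hence $\sum_{s\ge3}(s-2)f_s\le f_1+2e$, and
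$$|S|-f_2=\frac12\Big(f_1+\sum_{s\ge3}sf_s\Big)\le2f_1+3e.$$

Form a multigraph $J$ on the vertex set $S$. Each face with exactly two sides gives an edge of $J$, possibly a loop, joining the elements of $S$ that own these sides. The maximum degree of $J$ is at most two, so $J$ has exactly $|S|-f_2$ path components, counting isolated vertices.

There are at most $e$ cycle components. Indeed, deleting from $S$ the $\ell$ elements of a cycle component replaces $\ell$ faces by at least one and leaves all other faces unchanged. Delete all cycle components, and then the other elements one at a time. With $q$ cycle components, this gives $f(\emptyset)\ge f(S)-|S|+q$, so $q\le e$ by (5).

A component with $\ell$ vertices contains at least $\ell/5-1$ disjoint paths on five vertices. This gives a family of at least $|S|/5-2f_1-4e$ ladders. There is also a family of at least $f_1/2$ ears with distinct edges. Within each family the supports are disjoint: a point not covered by $S$ lies on only one face, and a covered point lies only on faces containing a side of its edge. The size $p$ of the larger family satisfies $p\ge|S|/5-4p-4e$, which proves the lemma. ∎

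**Proposition 10.** *Given $\alpha\in(0,1]$, suppose that $\varphi\ge\alpha$ and $E\le\alpha^3n/(10^9k^2)$. Then a matching $\mu$ with $U(\mu)\le\rho F-\alpha^2n/(10^6k)$ can be found in polynomial time.*

*Proof.* Every edge is absent from at least $(k+1)/2$ inputs. So an edge of one input avoids a random pair of other inputs with probability at least $1/4$. The algorithm tries all ordered triples of inputs, and we may thus assume that $|(\sigma\cap\pi_1)\setminus(\pi_2\cup\pi_3)|\ge\alpha n/4$.

Take $L=10^6k^2/\alpha^2$, so that $E\le\alpha n/(1000L)$. If one of these edges is unsafe, it meets a cycle of length at most $L$ that $\sigma$ does not respect. By Lemma 1, this excludes at most $2LE\le\alpha n/500$ edges. Lemma 9 then gives at least $\alpha n/200$ gadgets with disjoint supports. At most $\alpha n/400$ of these supports have more than $M=800/\alpha$ points, so at least $\alpha n/400$ have at most $M$ points.

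The algorithm lists all $O(n^5)$ gadgets with supports of size at most $M$, and selects a maximal family with disjoint supports. Each selected support meets at most $M$ of the supports found above. Hence at least $\alpha^2n/320000$ gadgets are selected. Let $\mu$ be the union of their edge sets. Lemmas 6 and 8, together with (4), give
$$U(\emptyset)-U(\mu)\ge\frac1k\Big(\frac{\alpha^2n}{320000}-\frac{k^2n}L\Big)\ge\frac{\alpha^2n}{10^6k}.$$
Finally, $U(\emptyset)\le\rho F$ by (3). ∎

## 5 Recovering an approximate symmetry

Let $N=2n$ and let $h\ge1$ be an integer. We use the parameters
$$\theta=10^{-3},\qquad R=\lceil N^{1/h}\rceil,\qquad \gamma=\frac{\theta^2}{64h^3},$$
and an integer $t$ with $16h^2\theta^{-2}\ln N\le t\le32h^2\theta^{-2}\ln N$. Norms are Euclidean, and $\mathbf 1_u$ denotes a standard basis vector.

### 5.1 Decomposing the breakpoint graph

For $W\subseteq V$ and $x\in W$, let $\pi_i^Wx=\pi_ix$ if $\pi_ix\in W$, and $\pi_i^Wx=x$ otherwise. Identifying involutions with their permutation matrices, define the lazy random walk
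$$P_W=\frac12I+\frac1{2k}\sum_i\pi_i^W.$$
It is symmetric, with eigenvalues in $[0,1]$. A partition of $V$ *cuts* the incidence $(x,i)$ if it separates $x$ from $\pi_ix$. The next lemma is the decomposition of Arora, Barak and Steurer [2], proved in the form that we need.

**Lemma 11.** *In time polynomial in $N,k,h$, one can find a partition of $V$ that cuts at most $\theta kN$ incidences and whose parts $W$ all satisfy $\operatorname{tr}P_W^{2t}\le4R$.*

*Proof.* Start with the single part $V$. Suppose that a part $W$ violates the trace bound, and write $P=P_W$. Choose $x$ with $P^{2t}(x,x)\ge4R/|W|$, and let $v=P^t\mathbf 1_x$. This is a probability vector with $\|v\|^2\ge4R/|W|\ge1/N$. Jensen's inequality for the spectral measure of $\mathbf 1_x$ gives $P^{2t+1}(x,x)\ge P^{2t}(x,x)^{1+1/(2t)}$. Hence
$$\langle v,(I-P)v\rangle\le\big(1-N^{-1/(2t)}\big)\|v\|^2\le\frac{\ln N}{2t}\|v\|^2.$$

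Let $g=\max\{v-\|v\|^2/4,\,0\}$, coordinatewise. Its support has at most $4/\|v\|^2\le|W|/R$ points. The inequality $\max\{a-b,0\}^2\ge a^2-2ab$, for $a,b\ge0$, gives $\|g\|^2\ge\|v\|^2/2$. Truncation does not increase differences between coordinates, so
$$\frac1{4k}\sum_{y,i}\big(g(y)-g(\pi_i^Wy)\big)^2\le\langle v,(I-P)v\rangle\le\frac{\ln N}t\|g\|^2.$$

Let $\partial S$ count the incidences $(y,i)$ with $y\in S$ and $\pi_i^Wy\notin S$. For the level sets $S_s=\{y:g(y)^2>s\}$, the Cauchy–Schwarz inequality gives
$$\int_0^\infty\partial S_s\,ds=\frac12\sum_{y,i}\big|g(y)^2-g(\pi_i^Wy)^2\big|\le2k\sqrt{\frac{\ln N}t}\,\|g\|^2\le\frac{\theta k}{2h}\int_0^\infty|S_s|\,ds.$$
Some nonempty level set $S$ therefore has $\partial S\le\theta k|S|/(2h)$. Split $W$ into $S$ and $W\setminus S$, and charge the $2\partial S$ newly cut incidences equally to the points of $S$.

Repeat until all parts satisfy the trace bound. Each charge is at most $\theta k/h$, and the part containing a charged point shrinks by a factor of at least $R$. Thus each point is charged at most $h$ times. ∎

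### 5.2 A short list of candidates

We now walk on pairs of points. Such a walk can return to $(x,y)$ only if its first coordinate returns to $x$. Since the graph of $\sigma$ contains just one pair for each $x$, its return probabilities sum to at most the trace on $W$. The number of possible second coordinates does not enter this bound, and Maurey's sampling argument [11] turns it into a short list.

**Lemma 12.** *For each part $W$, one can compute in time $N^{O(R^3)}(kh)^{O(1)}$ a list of subsets of $W\times V$ with the following property. If at most $\theta\gamma k|W|$ incidences $(x,i)$ with $x\in W$ are bad, then some listed set differs from $\{(x,\sigma x):x\in W\}$ in at most $16\theta|W|$ elements.*

*Proof.* Let $Q_i$ be the involution of $W\times V$ that sends $(x,y)$ to $(\pi_ix,\pi_iy)$ if $\pi_ix\in W$, and fixes it otherwise. Put
$$Q=\frac12I+\frac1{2k}\sum_iQ_i,\qquad K=\frac R\theta,\qquad T=I-(I-Q^t)^K,\qquad m=\frac{4RK^2}\theta.$$
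For every sequence $u_1,\dots,u_m$ in $W\times V$, list the set of coordinates at which
$$y=\frac{|W|}m\sum_{s=1}^mT\mathbf 1_{u_s}$$
is at least $1/2$. There are at most $N^{2m}$ sequences, $m=O(R^3)$, and all computations can be done in exact rational arithmetic.

Let $z$ be the indicator vector of $\{(x,\sigma x):x\in W\}$. We first show that $Tz$ is close to $z$. The map $Q_i$ moves $(x,\sigma x)$ out of this set only if $(x,i)$ is bad, so $\langle z,(I-Q)z\rangle\le\theta\gamma|W|/2$. The eigenvalues of $Q$ lie in $[0,1]$. Hence the projection of $z$ on the eigenvalues below $1-\gamma$ has squared norm at most $\theta|W|/2$. An eigenvalue $\lambda\ge1-\gamma$ satisfies $\lambda^t\ge e^{-2\gamma t}\ge1/R$, and so $(1-\lambda^t)^K\le e^{-1/\theta}\le\theta$. Therefore
$$\|z-Tz\|^2\le\theta|W|/2+\theta^2|W|\le\theta|W|.$$

Next we approximate $Tz$ by sampling. On $[0,1]$ we have $0\le1-(1-\lambda^t)^K\le K\lambda^t$. The first coordinate of the walk $Q$ follows $P_W$. Thus, for $u=(x,\sigma x)$,
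$$\|T\mathbf 1_u\|^2\le K^2Q^{2t}(u,u)\le K^2P_W^{2t}(x,x).$$
For uniform $x\in W$, the vector $|W|\,T\mathbf 1_u$ has mean $Tz$. Its expected squared norm is at most $K^2|W|\operatorname{tr}P_W^{2t}\le4RK^2|W|$. The average $y$ of $m$ independent samples thus satisfies $\mathbb E\|y-Tz\|^2\le\theta|W|$.

Some listed sequence therefore has $\|y-z\|^2\le4\theta|W|$. Each wrongly rounded coordinate contributes at least $1/4$ to this quantity. ∎

### 5.3 Assembling a matching

Candidates from different parts may describe different symmetries and need not be compatible. We combine them greedily, stopping while most of $\sigma$ is still available.

**Proposition 13.** *If the fraction of bad incidences is at most $\theta\gamma/4$, then a matching $\mu$ with $U(\mu)\le(k-1)n-kn/30000$ can be found in time $N^{O(R^3)}(kh)^{O(1)}$.*

*Proof.* Compute the partition and the lists, and start with $\mu=\emptyset$. For a listed set $Z$, form the set of allowed unordered pairs $\{x,y\}$ with $(x,y)\in Z$. Simultaneously delete every pair that meets another pair of this set or an edge of $\mu$. The result is a matching $\nu$. Call it *acceptable* if it is nonempty and
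$$\sum_ic(\nu,\pi_i)\ge0.4\,k|\nu|.$$
As long as some listed set gives an acceptable matching, add that matching to $\mu$.

We claim that this is possible whenever $|\mu|\le\theta N/4$. Call $x$ *blocked* if $\mu$ covers $x$ or $\sigma x$. At most $\theta N$ points are blocked. Each of the following conditions fails only on parts of total size at most $N/4$:

- $W$ has at most $\theta\gamma k|W|$ bad incidences;
- $W$ has at most $4\theta k|W|$ cut incidences;
- $W$ has at most $4\theta|W|$ blocked points.

Choose a part satisfying all three, take $Z$ from Lemma 12, and let $\nu$ be the resulting matching. Let $\sigma_W$ be the set of edges of $\sigma$ meeting $W$, so that $|W|\le2|\sigma_W|$.

If $x\in W$ and $(x,i)$ is neither bad nor cut, the edge $\{x,\sigma x\}$ lies on a cycle of length two of $\sigma_W\cup\pi_i$. Hence
$$\sum_ic(\sigma_W,\pi_i)\ge k|\sigma_W|/2-3\theta k|W|.$$
Each error in $Z$ excludes at most two edges of $\sigma_W$ from $\nu$, and each blocked point of $W$ excludes at most one. So $|\sigma_W\setminus\nu|\le36\theta|W|$. Also $|\nu|\le|\sigma_W|+16\theta|W|\le1.032\,|\sigma_W|$. Removing an edge destroys at most $k$ cycles, and therefore
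$$\sum_ic(\nu,\pi_i)\ge k|\sigma_W|/2-39\theta k|W|\ge0.422\,k|\sigma_W|\ge0.4\,k|\nu|.$$
In particular $\nu$ is nonempty, and the claim follows.

At the end, $|\mu|>\theta N/4=n/2000$. The cycles gained in different rounds are distinct, so $\sum_ic(\mu,\pi_i)\ge0.4\,k|\mu|$. Since $0.4k-1\ge k/15$ for $k\ge3$, equation (2) gives the stated bound. ∎

## 6 Approximation below $2-2/k$

**Theorem 14.** *There is an absolute constant $c>0$ such that the following hold for Swap Median and DCJ Median, with $k\ge3$ part of the input.*

1. *For every fixed $\varepsilon\in(0,1]$, a deterministic algorithm achieves the ratio $2-2/k-c\,\varepsilon^{21}$ in time $2^{O(r^\varepsilon)}(nk)^{O(1)}$, where $r=\mathsf{med}(\Pi)/k\le n$.*
2. *A deterministic polynomial-time algorithm achieves the ratio $2-2/k-c/\log_2^{21}(2n)$.*

*Proof.* Shrink edges until the instance is reduced. If it becomes empty, we have an optimal median. Otherwise its size satisfies $n\le4r$, by (3). Choose $h\ge1$ and set
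$$\alpha=\frac{\theta^3}{2000h^3},\qquad\delta=\frac{\alpha^7}{10^{10}}.$$
Consider $\mu=\emptyset$, all the matchings $\pi_i\cap\pi_j$, and the outputs of the procedures of Propositions 10 and 13. These procedures do not use $\sigma$, and they halt within their time bounds whether or not their hypotheses hold. Return the best of the resulting genomes $\pi_j^\mu$.

We show that one of these matchings has $U(\mu)\le(\rho-\delta)F$. Recall that $F\le(k-1)n$. If $\eta\ge\delta$, then $\mu=\emptyset$ suffices by (3). Otherwise there are three cases.

*Case 1: $\varphi\ge\alpha$ and $k\ge2/\alpha$.* Proposition 5 gives
$$U(\mu)\le\rho F-(\alpha^2/24-\delta)kn\le(\rho-\delta)F.$$

*Case 2: $\varphi\ge\alpha$ and $k<2/\alpha$.* Here $E\le k^2\delta n/2\le\alpha^3n/(10^9k^2)$. Proposition 10 gives
$$\rho F-U(\mu)\ge\frac{\alpha^2n}{10^6k}\ge\frac{\alpha^4F}{4\cdot10^6}\ge\delta F.$$

*Case 3: $\varphi<\alpha$.* By Lemma 3, the fraction of bad incidences is at most $7\alpha\le\theta\gamma/4$. By (3), $(k-1)n\le\rho F+\alpha kn$. Proposition 13 gives
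$$U(\mu)\le\rho F-(1/30000-\alpha)kn\le(\rho-\delta)F.$$

The ratio is thus $\rho-\Omega(h^{-21})$, and the time spent after the reduction is $N^{O(R^3)}(kh)^{O(1)}$. For (1), take $h=\lceil4/\varepsilon\rceil$, so that $R^3\log N=O(N^\varepsilon)=O(r^\varepsilon)$. For (2), take $h=\lceil\log_2N\rceil$, so that $R=2$. ∎

## 7 NP-completeness of lower-bound attainment

The reduction has three steps. We color the variables of a formula, encode it as three systems of circles that one matching must respect, and turn these systems into three permutations.

We start from a theorem of Feige [7] on formulas in which every clause has three distinct variables and every variable occurs in exactly five clauses. For some $\zeta>0$, it is NP-hard to distinguish the satisfiable formulas of this form from those in which every assignment falsifies at least a $\zeta$ fraction of the clauses. Let $\Phi$ be such a formula, with $m$ clauses.

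**Step 1: coloring the variables.** Replace each occurrence of a variable by a new variable. Its *color* is its position, $1$, $2$ or $3$, in the clause. For the five copies $v_1,\dots,v_5$ of a variable, add the clauses $\neg v_s\vee u_s$ and $\neg u_s\vee v_{s+1}$, with indices modulo five. Here $u_s$ is a new variable whose color differs from those of $v_s$ and $v_{s+1}$.

The resulting formula $\Phi'$ has $7m$ clauses. Each clause has at most one variable of each color, each variable occurs in at most three clauses, and distinct clauses of size three share no variable.

If $\Phi$ is satisfiable, so is $\Phi'$. Conversely, from an assignment falsifying $b$ clauses of $\Phi'$, give each original variable the value of its first copy. A false clause of $\Phi$ then has a false copy in $\Phi'$ or contains a variable with a violated implication. So at most $5b$ clauses of $\Phi$ are false.

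**Step 2: three systems of circles.** Let $X$ be the disjoint union of one cube $\{0,1\}^3$ for each clause $C$ of $\Phi'$. A point is *even* or *odd* according to its coordinate sum. For a color $j$, write coordinate $j$ first, and list the two halves of the cube of $C$ as the words
$$C_j^0=(0;00)\,(0;01)\,(0;11)\,(0;10),\qquad C_j^1=(1;10)\,(1;11)\,(1;01)\,(1;00).$$
Suppose that a variable of color $j$ occurs positively in $A_1,\dots,A_p$ and negatively in $B_1,\dots,B_q$. Omitting the subscript $j$, its *circle* is the cyclic word
$$A_1^0\cdots A_p^0\ \ B_1^0\cdots B_q^0\ \ A_p^1\cdots A_1^1\ \ B_q^1\cdots B_1^1.\tag{6}$$
If a clause $C$ has no variable of color $j$, then $C_j^0$ and $C_j^1$ form two separate circles of color $j$.

The circles of each color partition $X$, and parities alternate along them. Let $a_j$ match every even point to its successor on its circle of color $j$, and let $b_j$ do the same for every odd point. These circles are exactly the cycles of $a_j\cup b_j$.

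**Lemma 15.** *If $\Phi'$ is satisfiable, some perfect matching $\tau$ between the even and odd points of $X$ respects all circles.*

*Proof.* Each clause selects a true literal. If the literal has color $j$, match the cube of the clause by flipping coordinate $j$.

For $i\ne j$, these edges stay inside the words $C_i^0$ and $C_i^1$. They pair the positions of each word as $12,34$ or as $14,23$, so they cross nothing. For color $j$, they join $C_j^0$ to $C_j^1$ in nested fashion. All clauses selecting a given variable contain it with the same sign, so their edges are nested in (6). ∎

**Step 3: three permutations.** Consider one more cube $\{0,1\}^3$, with three distinguished edges
$$\kappa_1=\{001,101\},\qquad\kappa_2=\{100,110\},\qquad\kappa_3=\{010,011\}.$$
The edge $\kappa_i$ has direction $i$. Every square face contains exactly one distinguished edge. The two squares with directions $i,j$ contain $\kappa_i$ and $\kappa_j$, one each. The three squares through $000$ contain three different distinguished edges.

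**Construction 16.** Let $V=\{0,1\}^3\times X$, and let $u^{(i)}$ denote $u$ with coordinate $i$ flipped. For $i=1,2,3$, set
$$\pi_i(u,x)=\begin{cases}(u^{(i)},x)&\text{if }u\notin\kappa_i,\\(u,a_ix)&\text{if }u\in\kappa_i\text{ and }u_i=0,\\(u,b_ix)&\text{if }u\in\kappa_i\text{ and }u_i=1.\end{cases}$$
Each $\pi_i$ changes the total parity of $(u,x)$. Thus $\Pi_\Phi=(\pi_1,\pi_2,\pi_3)$ is a triple of permutations of size $n=224m$, and it is also a DCJ instance.

The cycles of $\pi_i\cup\pi_j$ are easy to describe. Let $D$ be a square with directions $i,j$, and let $\kappa_l$ be its distinguished edge. Above $D$, a cycle runs along the path $D-\kappa_l$ with $x$ fixed, applies $b_l$ at one end, runs back, and applies $a_l$ at the other end. Hence:

(∗) *The cycles above $D$ have the point sets $D\times O$, where $O$ is a circle of color $l$. For each $u\in D$, such a cycle visits $\{u\}\times O$ in the cyclic order of $O$.*

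**Theorem 17.** *There is a constant $\xi>0$ such that, for three inputs under either the swap or the DCJ distance, it is NP-hard to distinguish $\mathsf{med}(\Pi)=\mathsf{LB}(\Pi)$ from $\mathsf{med}(\Pi)>(1+\xi)\mathsf{LB}(\Pi)$. In particular, deciding whether the lower bound is attained is NP-complete.*

*Proof.* Attainment is in NP, since distances are computable in polynomial time.

Suppose that $\Phi$ is satisfiable. Take $\tau$ from Lemma 15, put $\sigma(u,x)=(u,\tau x)$, and write $|X|=2s$, so that $n=8s$. The graph $\sigma\cup\pi_i$ has $s$ cycles above each of the three undistinguished edges of direction $i$. Above the ends of $\kappa_i$, it consists of copies of $\tau\cup a_i$ and $\tau\cup b_i$. By Lemma 1,
$$d(\sigma,\pi_i)=3s+d(\tau,a_i)+d(\tau,b_i)=3s+d(a_i,b_i).$$
By (∗), $d_{ij}=6s+d(a_i,b_i)+d(a_j,b_j)$. All three defects vanish, so $\sigma$ attains the lower bound.

Now let $\sigma$ be any perfect matching of $V$. Call a clause *intact* if $\sigma$ respects every cycle, of each graph $\pi_i\cup\pi_j$, that meets the copy of its cube above $000$. A circle meets at most three cubes. By Lemma 1, at most $3E(\sigma)$ clauses are not intact.

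Let $x$ lie in the cube of an intact clause $C$, and write $\sigma(000,x)=(u,x')$. These two points share a cycle for all three pairs of inputs. By (∗), $u$ lies on the three squares through $000$, so $u=000$, and $x'$ shares a circle of each color with $x$. It follows that $x'$ is in the cube of $C$. Indeed, a clause of size two has circles of its own in one color, and distinct clauses of size three share no circle.

The points $x,x'$ differ in some coordinate $j$. They lie in different halves $C_j^0,C_j^1$ but on one circle of color $j$, so $C$ has a literal of color $j$. Let $C$ select this literal. If two intact clauses selected opposite literals, their edges would cross in (6). By (∗), they would then cross in a respected cycle, which is impossible. The selected literals thus extend to an assignment satisfying all intact clauses.

If every assignment falsifies at least $\zeta m$ clauses of $\Phi$, we conclude that $3E(\sigma)\ge\zeta m/5$. Hence $F_{\Pi_\Phi}(\sigma)-\mathsf{LB}(\Pi_\Phi)\ge\zeta m/30$. Since $\mathsf{LB}(\Pi_\Phi)\le3n/2=336m$, we may take $\xi=\zeta/20000$. ∎

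## 8 Conclusion and open problems

The best-input ratio for swap and DCJ medians can be beaten by a constant in time $2^{O(n^\varepsilon)}k^{O(1)}$, uniformly in the number of inputs. The only superpolynomial step is the search for an approximate symmetry. At the other end of the scale, even recognizing the triples that attain the triangle lower bound is NP-complete. We leave three questions.

1. *Polynomial time for three inputs.* Is there a polynomial-time $(4/3-\delta)$-approximation for some constant $\delta>0$? Only Case 3 of Theorem 14 remains. By the recently announced proof of the Unique Games Conjecture [10], a general solver for unique games cannot handle that case in polynomial time unless $\mathrm P=\mathrm{NP}$. A median may also profit from cycles of length greater than two, which Proposition 13 does not seek.

2. *Larger improvements.* What is the best ratio achievable in time $2^{o(n)}$?

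3. *Chromosome constraints.* Does Theorem 14 extend to the signed reversal median, where the solution must be a single chromosome?
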